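\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Confidence Sets That Adapt to Sparsity\\ Need Never Be Large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Gaussian linear model with unknown variance and at least three coefficients, every estimator is shown to give rise to a confidence ball that is smaller than the standard one for every sample, has larger coverage probability at every parameter value, and has expected squared radius at most $1+\varepsilon$ times the monotone envelope of the estimator's risk, plus an unavoidable term. Rate-optimal adaptation to sparsity is thus compatible with exact finite-sample dominance. In fixed dimension, the star-shaped sets on which a uniform gain is possible are characterized.

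\medskip\noindent
MSC: 62F25, 62C15, 62J07

\noindent
Keywords: sparse estimator, adaptive confidence set, coverage probability, Stein effect, Assouad dimension
\end{abstract}

\section{Introduction}

A sparse estimator can be far more accurate than least squares when most coefficients are negligible. One would like to turn this accuracy into a small confidence set without losing anything when the hoped-for sparsity is absent. P\"otscher (2009) showed that in fixed dimension there is a price: a confidence set that contains a sparse estimator and is honest (i.e., keeps its level over the whole parameter space) has a worst-case diameter of larger order than the standard set. Leeb and Kabaila (2017) showed that for one or two regression coefficients no procedure at all improves uniformly on the standard set. The question behind these results is how much of the accuracy of a good estimator can be had for free.

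Two lines of work give partial answers. The first asks for sets that dominate the standard ball in dimension $k\geq 3$. For known variance, see Stein (1962), Brown (1966), Joshi (1967), Hwang and Casella (1982), and Shinozaki (1989). Sets with substantially reduced size were proposed, with support that is at least partly numerical, by Casella and Hwang (1983), Tseng and Brown (1997), Samworth (2005), and Abeysekera and Kabaila (2017). These sets shrink towards one point or subspace and do not adapt to an unknown sparsity pattern. For unknown variance, Casella and Hwang (2012) and Leeb and Kabaila (2017) report only partial and numerical results. The second line asks for honest balls whose radius tracks the error of an adaptive estimator; see Li (1989), Beran and D\"umbgen (1998), Baraud (2004), Cai and Low (2006), Robins and van der Vaart (2006), and Nickl and van de Geer (2013). These balls are calibrated asymptotically or by conservative bounds, and they are not guaranteed to be as good as the standard ball at unfavorable parameter values. The difference matters: a relative excess of $k^{-1/2}$ in the radius multiplies the volume by about $e^{\sqrt{k}}$.

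We show that both goals can be reached at once, and for every estimator. The estimator need not be minimax, smooth, or tied to any particular notion of sparsity. We construct a ball that is \emph{always} smaller than the standard ball, covers with \emph{strictly larger} probability at every parameter value, and has expected squared radius at most
\[
(1+\varepsilon)\times \text{risk}\;+\;\text{const}\times\sigma^{2}k/\sqrt{\min (k,m)}.
\]
Here $m$ is the number of residual degrees of freedom, and the risk is first made nondecreasing in the signal strength. Neither this modification nor the second term can be dispensed with. A variant of the ball is centered at the given estimator with high probability wherever that estimator is accurate. Hence, once $k$ and $m$ grow, a dominating ball can have a center that finds all zeros of a sparse parameter with probability approaching one.

The proof has two main ingredients. The set on which an estimator does substantially better than least squares is automatically thin at all large scales. Shrinkage towards a thin set produces a surplus of coverage, and this surplus pays for the use of an arbitrary adaptive procedure near the set. The shrinkage step builds on the superharmonic method of Stein (1981) and the multiple shrinkage of George (1986), both of which concern quadratic risk. Other sources are credited where they are used.

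Section 2 contains the main result and its optimality. Section 2.1 determines, in fixed dimension, the sets on which a dominating confidence set can be uniformly smaller than the standard one. Section 3 treats thresholding estimators.

\section{On the size of confidence sets that dominate the standard set}

We observe independent
\[
X\sim N(\theta ,\sigma ^{2}I_{k}),\qquad m\hat{\sigma}^{2}\sim \sigma ^{2}\chi _{m}^{2},
\]
where $\theta \in \mathbb{R}^{k}$ and $\sigma >0$ are unknown. [This is the canonical form of a regression with $n\times k$ design matrix $Z$ of rank $k<n$: put $\theta =(Z'Z)^{1/2}\beta$ and $m=n-k$.] Fix $0<\alpha <1$ and let $F$ be the $(1-\alpha )$-quantile of the $F_{k,m}$-distribution. The standard set $C^{0}$ is the closed ball with center $X$ and radius $S=\sqrt{kF}\,\hat{\sigma}$. A confidence ball $C$ is a closed ball whose center and radius $\rad(C)$ are measurable functions of $(X,\hat\sigma)$. We call it \emph{dominating} if
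\[
\rad(C)<S\ \text{ for every sample},\qquad P_{\theta ,\sigma }(\theta \in C)>1-\alpha \ \text{ for every }(\theta ,\sigma ).
\]
For an estimator $\hat{\theta}=\hat{\theta}(X,\hat{\sigma})$ define, with values in $[0,\infty]$,
\[
r(\eta )=E_{\eta ,1}\Vert \hat{\theta}-\eta \Vert ^{2},\qquad \bar{r}(\eta )=\sup_{0\leq t\leq 1}r(t\eta ).
\]
If $\hat{\theta}$ is scale equivariant, its risk at $(\theta ,\sigma )$ is $\sigma ^{2}r(\theta /\sigma )$. Finally, put
\[
\nu =k/\sqrt{k\wedge m},\qquad k\wedge m=\min (k,m).
\]

\begin{theorem}\label{main}
For every $\alpha \in (0,1)$ and $\varepsilon >0$ there is a constant $L=L(\alpha,\varepsilon)$ such that the following holds for all $k\geq 3$, all $m\geq 1$, and every estimator $\hat{\theta}$.

(a) There is a dominating ball $C$ such that, for all $(\theta ,\sigma )$,
\begin{equation}\label{mainbound}
E_{\theta ,\sigma }\rad(C)^{2}\leq \sigma ^{2}\{(1+\varepsilon )\,\bar{r}(\theta /\sigma )+L\nu \}.
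\end{equation}

(b) If $\hat{\theta}$ is scale equivariant, there is a dominating ball $C$ such that, for all $(\theta ,\sigma )$,
\begin{align*}
E_{\theta ,\sigma }\rad(C)^{2}&\leq L\sigma ^{2}\{\bar{r}(\theta /\sigma )+\nu \},\\
P_{\theta ,\sigma }(C\text{ is not centered at }\hat{\theta})&\leq L\{\bar{r}(\theta /\sigma )+\nu \}/k.
\end{align*}
\end{theorem}

\begin{remark}
Call a nonempty set $A$ star-shaped if $tA\subseteq A$ for $0\leq t\leq 1$. Examples are sparse or group-sparse coefficient vectors under any design, matrices of bounded rank, $\ell _{p}$-balls, and Besov bodies. For such a set $\sup_{A}\bar{r}=\sup_{A}r$. The single ball in (a) therefore inherits the maximal risk of $\hat{\theta}$ over all these classes simultaneously. This includes the leading constant whenever that risk is of larger order than $\nu $. In (a) the estimator may be one designed for known variance $\sigma=1$. For the James--Stein estimator and for soft-thresholding we simply have $\bar{r}=r$.
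\end{remark}

We prove the theorem through five auxiliary results. The letter $L$ denotes positive constants that may change from line to line. Write $R=\Vert X-\theta \Vert $. We shall use the elementary bounds
\begin{equation}\label{elem}
E|R^{2}-k\hat{\sigma}^{2}|\leq 2\sigma ^{2}\nu ,\qquad \Pr (\chi _{j}^{2}<aj)\leq \sqrt{ea}\quad (j\geq 1,\ a>0).
\end{equation}
By Markov's inequality they imply
\begin{equation}\label{ES}
ES^{2}=\sigma ^{2}kF\leq \sigma ^{2}(k+L\nu ),
\end{equation}
with $L$ depending only on $\alpha $. Also $F\rightarrow 1$ as $k\wedge m\rightarrow \infty $.

A set is $1$-separated if distinct points in it have distance at least $1$. For $N\geq 1$ and $d\geq 0$, call $A$ \emph{$(N,d)$-thin} if every $1$-separated subset of $A$ has at most $N\rho ^{d}$ points in any ball of radius $\rho \geq 1$. For star-shaped $A$ define
\[
\delta (x)=\inf \{t>0:\dist(x,tA)\leq t\}.
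\]
Since $tA$ increases with $t$, the inequality in braces holds for all $t>\delta (x)$. The function $\delta $ is $1$-Lipschitz and positively homogeneous of degree one, and $\delta \leq t$ on $tA$. [If $A$ is a cone, $\delta $ is the distance to $A$.]

\begin{lemma}\label{pot}
Let $A$ be star-shaped and $(N,d)$-thin with $d<k-2$. Put
\[
p=(k-2-d)/3,\qquad \Gamma =(2kN3^{k}/p)^{1/p},\qquad \omega =\tfrac{2}{3}(p/k)^{2}\Gamma ^{-6}.
\]
There is a function $q$ on $\mathbb{R}^{k}$ with Lipschitz gradient such that $0\leq q\leq \delta ^{2}$, $q(tx)=t^{2}q(x)$ for $t>0$, and $\Vert \nabla q\Vert ^{2}\leq 4q$, and such that almost everywhere
\begin{equation}\label{qprop}
q>0,\qquad \nabla ^{2}q\preceq 2I_{k},\qquad \Delta q-\Vert \nabla q\Vert ^{2}/q\geq \omega k.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{N}$ be a maximal $1$-separated subset of $A$, and fix $x$ with $\delta =\delta (x)>0$. For $z\in \mathcal{N}$ and $t>0$ put $y=x-tz$ and $w=(\Vert y\Vert ^{2}+t^{2})^{1/2}$, and let
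\[
I_{b}(x)=\int_{0}^{\infty }\sum_{z\in \mathcal{N}}t^{d+p-1}w^{-b}\,dt.
\]
We have $w\geq \max (t,\delta )$, because $\dist(x,wA)\leq \dist(x,tA)\leq w$. For $u\geq t$, at most $N(u/t)^{d}$ points $z$ have $w\leq u$. Writing $w^{-b}=b\int_{w}^{\infty }u^{-b-1}du$ gives, for $d+p<b\leq k$,
\begin{equation}\label{Ib}
I_{b}(x)\leq bN\int_{\delta }^{\infty }u^{d-b-1}\int_{0}^{u}t^{p-1}dt\,du\leq \frac{kN\,\delta ^{d+p-b}}{p(b-d-p)}.
\end{equation}
Let $\gamma =d+2p$ and $M=I_{\gamma }$. For each $t>\delta $ some $z$ has $w\leq 3t$, and so $M\geq 3^{-k}\delta ^{-p}/p$. Consequently $q_{0}=(3^{k}pM)^{-2/p}$ satisfies
\[
\Gamma ^{-2}\delta ^{2}\leq q_{0}\leq \delta ^{2}.
\]
A change of the variable $t$ shows that $q_{0}$ is homogeneous of degree two.

Let $\langle \cdot \rangle $ denote expectation over $(z,t)$ under the probability density $t^{d+p-1}w^{-\gamma }/M$. By (\ref{Ib}), $\langle w^{p/2}\rangle =I_{\gamma -p/2}/M\leq \Gamma ^{p}\delta ^{p/2}$. Jensen's inequality and $w\geq \delta $ then give
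\[
\Gamma ^{-4}\delta ^{-2}\leq \langle w^{-2}\rangle \leq \delta ^{-2}.
\]
On the ball of radius $\delta /2$ about $x$, each $w$ changes by a factor of at most two. We may therefore differentiate under the integral and the sum. With $f=\log q_{0}$ and $\kappa =\gamma /p\geq 2$ we obtain
\begin{align*}
\nabla f&=2\kappa \langle y/w^{2}\rangle ,\\
\nabla ^{2}f&=2\kappa \left\{ \langle w^{-2}\rangle I_{k}-2\langle yy'/w^{4}\rangle -\gamma \operatorname{Cov}(y/w^{2})\right\} .
\end{align*}
As $\Vert y\Vert \leq w$ and $k-2-\gamma =p$, it follows that
\[
\Vert \nabla f\Vert \leq 2\kappa /\delta ,\qquad \nabla ^{2}f\preceq 2\kappa \delta ^{-2}I_{k},\qquad \Delta f\geq 2\gamma \Gamma ^{-4}\delta ^{-2}.
\]
Set $q=q_{0}/(3\kappa ^{2})$. The identities $\nabla q=q\nabla f$ and $\nabla ^{2}q=q(\nabla ^{2}f+\nabla f\nabla f')$ now yield all the asserted inequalities on $\{\delta >0\}$.

Put $q=0$ on the closed set $K=\{\delta =0\}$. For every small $t>0$, a bounded part of $K$ is covered by $O(t^{-d})$ balls of radius $3t$, so $K$ is a null set. Since $q\leq \dist(\cdot ,K)^{2}$, the gradient of $q$ exists and vanishes on $K$, and $\Vert \nabla q\Vert \leq 2\dist(\cdot ,K)$. Off $K$ the eigenvalues of $\nabla ^{2}q$ are at most $2$ and have nonnegative sum, so they are bounded. Considering separately the segments that meet $K$ and those that do not, we see that $\nabla q$ is Lipschitz.
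\end{proof}

We next convert $q$ into a dominating ball. Let $\tau =\log (R/S)$ and $c^{2}=kF/m$. The density of $\tau $ is proportional to $e^{kt}(1+c^{2}e^{2t})^{-(k+m)/2}$, which is log-concave. Hence so is its survival function, and
\begin{equation}\label{tail}
\Pr (\tau >t)\leq \alpha e^{-\chi t}\qquad \text{for all }t\in \mathbb{R},
\end{equation}
where $\chi >0$ is the hazard rate of $\tau $ at zero. As $k\wedge m\rightarrow \infty $ we have $\tau \rightarrow 0$ in probability. Applying (\ref{tail}) with small negative $t$ shows that then $\chi \rightarrow \infty $. Define also
\[
Q^{2}=\frac{c^{2}R^{2}+S^{2}}{1+c^{2}}=\frac{c^{2}}{1+c^{2}}(R^{2}+m\hat{\sigma}^{2}),\qquad U=\frac{X-\theta }{R}.
\]
The variables $Q$, $\tau $, $U$ are independent, $U$ is uniform on the unit sphere, and $Q$ lies between $R$ and $S$.

\begin{proposition}\label{surplus}
There is an absolute constant $\ell _{0}\in (0,1/2]$ with the following property. Let $q$ and $\omega $ be as in Lemma \ref{pot}, and put
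\[
\ell =\ell _{0}\omega ,\quad \lambda =\ell ^{3}\min (1,k/\chi ),\quad G=\tfrac{1}{2}\nabla q(X),\quad H=\frac{S^{2}}{S^{2}+q(X)}.
\]
The ball $C^{\ast }$ with center $X-\lambda HG$ and radius $S\sqrt{1-\lambda \ell H}$ satisfies
\begin{equation}\label{gain}
P_{\theta ,\sigma }(\theta \notin C^{\ast }\mid Q)\leq \alpha \exp \left( -\ell ^{4}(\chi \wedge k)\frac{Q^{2}}{Q^{2}+q(\theta )}\right) .
\end{equation}
In particular, $C^{\ast }$ is dominating.
\end{proposition}

\begin{proof}
In this proof all constants are absolute and do not depend on $\ell _{0}$. Condition on $Q$. By homogeneity of $q$ we may divide $\theta $, $X$, $S$ by $Q$, and so assume $Q=1$. Then $R$ and $S$ lie in $[e^{-|\tau |},e^{|\tau |}]$. Put
\[
h=1/(1+q(\theta )),\qquad v=\tfrac{1}{2}\log (1+q).
\]
Since $\sqrt{q}$ is $1$-Lipschitz, $1/(s^{2}+q(x))$ lies between $h/L$ and $Lh$ whenever $\Vert x-\theta \Vert \leq 3$ and $1/3\leq s\leq 3$. Lemma \ref{pot} thus gives, almost everywhere on the ball of radius $3$ about $\theta $,
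\begin{equation}\label{vprop}
\Vert \nabla v\Vert \leq L\sqrt{h},\qquad \nabla ^{2}v\preceq LhI_{k},\qquad \Delta v\geq \omega kh/L.
\end{equation}
As $\nabla v$ is locally Lipschitz, $v(x)-Lh\Vert x\Vert ^{2}/2$ is concave on that ball. Define
\[
\xi (U)=\frac{v(\theta +(1+2\ell )U)-v(\theta +(1+\ell )U)}{\ell }=\frac{1}{\ell }\int_{1+\ell }^{1+2\ell }U'\nabla v(\theta +uU)\,du,
\]
so that $|\xi |\leq L\sqrt{h}$. We claim that, for a suitable $L_{2}$ and small $\ell _{0}$,
\begin{equation}\label{claim}
\tau \leq \lambda \xi (U)-L_{2}\lambda \ell h\quad \text{implies}\quad \theta \in C^{\ast }.
\end{equation}

If $\tau \leq -1$, the distance from $\theta $ to the center is at most $S/e+\lambda S/2$, which is less than the radius. For the other cases, expand $\Vert RU-\lambda HG\Vert ^{2}$ and use $H\Vert G\Vert ^{2}\leq S^{2}$ and $\lambda \leq \ell $. This shows that $\theta \in C^{\ast }$ whenever
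\begin{equation}\label{suff}
e^{2\tau }-1\leq 2\lambda \frac{R\,U'G}{S^{2}+q(X)}-2\lambda \ell H.
\end{equation}
For $-1\leq \tau \leq 0$, the left side is at most $\tau /2$ and the right side is at least $-L\lambda \sqrt{h}$. So $\theta $ is covered if $\tau \leq -L_{1}\lambda \sqrt{h}$, where we take $L_{1}$ large enough that also $|\xi |\leq L_{1}\sqrt{h}$. It remains to prove (\ref{claim}) when $|\tau |\leq L_{1}\lambda \sqrt{h}$. For small $\ell _{0}$ we then have
\[
|R-1|+|S-1|\leq L\lambda \sqrt{h}\leq \ell ,\qquad e^{2\tau }-1\leq 2\tau +L\lambda ^{2}h.
\]
Since $\nabla v(X)=G/(1+q(X))$, we get
\[
\frac{R\,U'G}{S^{2}+q(X)}\geq U'\nabla v(\theta +RU)-L\lambda h\geq \xi (U)-L\ell h.
\]
The last step uses the concavity noted above, together with $0\leq u-R\leq 3\ell $ for $u\in \lbrack 1+\ell ,1+2\ell ]$. Inserting these bounds and $H\leq Lh$ into (\ref{suff}) proves (\ref{claim}).

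By the divergence theorem, $E\,U'\nabla v(\theta +uU)$ equals $u/k$ times the average of $\Delta v$ over the ball of radius $u$ about $\theta $. Hence $E\xi \geq \omega h/L$ by (\ref{vprop}). Moreover, $\xi $ is Lipschitz in $U$ with constant $L\sqrt{h}/\ell $. A $\Lambda $-Lipschitz function $f$ on the unit sphere of $\mathbb{R}^{k}$, $k\geq 3$, satisfies $Ee^{f(U)-Ef(U)}\leq e^{2\Lambda ^{2}/k}$; see Ledoux (2001, Chapters 2 and 5). From (\ref{tail}), (\ref{claim}), and independence we obtain
\begin{align*}
P(\theta \notin C^{\ast }\mid Q)&\leq \alpha e^{L_{2}\chi \lambda \ell h}Ee^{-\chi \lambda \xi }\\
&\leq \alpha \exp \left\{ -\chi \lambda h\left( \frac{\omega }{L}-L_{2}\ell -\frac{L\chi \lambda }{k\ell ^{2}}\right) \right\} .
\end{align*}
Now $\chi \lambda =\ell ^{3}(\chi \wedge k)$. The expression in parentheses is therefore at least $\omega /L-(L_{2}+L)\ell $, which exceeds $\ell $ if $\ell _{0}$ is small.
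\end{proof}

In high dimension the surplus (\ref{gain}) is large enough to let us switch to \emph{any} honest procedure near $A$.

\begin{proposition}\label{merge}
Let $0<\alpha '<\alpha $ and $B\geq 1$. There is a $k_{0}=k_{0}(\alpha ,\alpha ',B)\geq 4B$ such that the following holds for $k\wedge m\geq k_{0}$. Let $A$ be star-shaped and $(e^{Bk},(1-1/B)k)$-thin, and let $C^{\ast }$ be the corresponding ball. Let $D$ be any confidence set with coverage probability at least $1-\alpha '$ at all $(\theta ,\sigma )$, and let $\mathcal{E}$ be any event contained in $\{\delta (X)\leq BS\}$. Then the set $C$ that equals $D$ on $\mathcal{E}$ and $C^{\ast }$ otherwise has coverage probability larger than $1-\alpha $ at all $(\theta ,\sigma )$.
\end{proposition}

\begin{proof}
For $k\geq 4B$ we have $p\geq k/(6B)$ and $\Gamma \leq (36Be^{B})^{6B}$ in Lemma \ref{pot}. Thus $\omega $ is bounded below in terms of $B$ alone, and $\Lambda =\ell ^{4}(\chi \wedge k)\rightarrow \infty $ as $k\wedge m\rightarrow \infty $. Put
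\[
u=\frac{k\sigma ^{2}}{k\sigma ^{2}+\delta (\theta )^{2}},\qquad \alpha ''=\frac{\alpha +\alpha '}{2}.
\]
The event $Q^{2}\geq k\sigma ^{2}/2$ has a probability that is free of the parameters and tends to one. On it, the fraction in (\ref{gain}) is at least $u/2$. For large $k_{0}$, therefore,
\[
P(\theta \notin C^{\ast })\leq \alpha -\alpha ''(1-e^{-\Lambda u/2}).
\]
On $\mathcal{E}$ we have $\delta (\theta )\leq R+BS$. Once $F\leq 2$, Markov's inequality gives
\[
P(\mathcal{E})\leq \frac{k\sigma ^{2}+E(R+BS)^{2}}{k\sigma ^{2}+\delta (\theta )^{2}}\leq bu,\qquad b=3+4B^{2}.
\]
Consequently
\[
P(\theta \notin C)\leq \alpha -\alpha ''(1-e^{-\Lambda u/2})+\min (\alpha ',bu).
\]
The function $u\mapsto \alpha ''(1-e^{-\Lambda u/2})$ is increasing, concave, and zero at zero. For large $\Lambda $ it exceeds $\alpha '$ at $u=\alpha '/b$. It then exceeds $\min (\alpha ',bu)$ for all $u>0$.
\end{proof}

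The next lemma explains why Theorem \ref{main} needs no structural assumption. The link between Gaussian estimation error and dimension that it exploits is in the spirit of Wu and Verd\'u (2011).

\begin{lemma}\label{thin}
For every $\varepsilon >0$ there is a $B=B(\varepsilon )\geq 5$ such that, for every $k$ and every estimator, the set
\[
A=\{0\}\cup \{x:\bar{r}(\sqrt{k}\,x)\leq k/(1+\varepsilon )\}
\]
is star-shaped and $(e^{Bk},(1-1/B)k)$-thin.
\end{lemma}

\begin{proof}
The second set in the union is either empty, in which case there is nothing to prove, or star-shaped and equal to $A$. Let $\mathcal{N}\subseteq A$ be $1$-separated and contained in a ball of radius $\rho \geq 1$. Let $\vartheta $ be uniform on $\sqrt{k}\mathcal{N}$, and put $Y_{u}=\sqrt{u}\,\vartheta +Z$ with $Z\sim N(0,I_{k})$ independent of $\vartheta $. By the identity of Guo, Shamai, and Verd\'u (2005), the mutual information satisfies
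\[
I(\vartheta ;Y_{b})=\frac{1}{2}\int_{0}^{b}E\Vert \vartheta -E(\vartheta \mid Y_{u})\Vert ^{2}du.
\]
The integrand is at most $k\rho ^{2}$ and at most $k/u$. For $u\leq 1$ it is also at most $k/((1+\varepsilon )u)$. To see this, estimate $\vartheta $ by $\hat{\theta}(Y_{u},\hat{\sigma})/\sqrt{u}$, with $m\hat{\sigma}^{2}$ an independent $\chi _{m}^{2}$ variable. Splitting the integral at $\rho ^{-2}$ and at $1$ gives, for $b>4$,
\[
I(\vartheta ;Y_{b})\leq \frac{k}{2}+\frac{k\log \rho }{1+\varepsilon }+\frac{k}{2}\log b.
\]
The nearest-point rule recovers $\vartheta $ from $Y_{b}$ unless $\Vert Z\Vert ^{2}\geq bk/4$, an event of probability at most $4/b$. Fano's inequality yields
\[
(1-4/b)\log |\mathcal{N}|\leq I(\vartheta ;Y_{b})+\log 2.
\]
It remains to fix $b$ with $(1-4/b)(1+\varepsilon )>1$ and then to take $B$ large.
\end{proof}

Finally we need an adaptive ball that is honest, though not dominating. We follow the sample-splitting approach of Robins and van der Vaart (2006). The split is produced by adding and subtracting artificial noise, which is then averaged out as in Oliveira, Lei, and Tibshirani (2024). Let
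\[
\Omega =\{1/2\leq \hat{\sigma}^{2}/\sigma ^{2}\leq 2,\ R^{2}\leq 2k\sigma ^{2}\}.
\]

\begin{lemma}\label{honest}
For every estimator there is a confidence ball $D$, with center $\bar{\theta}$ and coverage probability at least $1-\alpha /2$ at all $(\theta ,\sigma )$, such that both $E[\rad(D)^{2}1_{\Omega }]$ and $E[\Vert \bar{\theta}-\theta \Vert ^{2}1_{\Omega }]$ are bounded by the right side of (\ref{mainbound}), with $L=L(\alpha ,\varepsilon )$.
\end{lemma}

\begin{proof}
Let $g(x)$ be the mean of $\hat{\theta}(x,\hat{\sigma})$ under $\sigma =1$, with $g(x)=0$ where the mean does not exist. At $\sigma =1$ the risk of $g(X)$ is at most $r$, by Jensen's inequality. Choose $a\in (0,1/2]$ with
\[
e^{3a}(1+a^{2})(1+a)/(1-a)\leq 1+\varepsilon .
\]
Let $W\sim N(0,I_{k})$ be independent of the data, let $E_{W}$ denote integration over $W$ alone, and put
\[
X_{1}=X+a\hat{\sigma}W,\qquad X_{2}=X-\hat{\sigma}W/a.
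\]
As candidates take the vector $0$ and the vectors $y_{j}=t_{j}g(X_{1}/t_{j})$, where $t_{j}=\hat{\sigma}e^{ja/k}$ and $j$ runs over the integers with $|j|\leq k/a+1$. Let $\hat{y}$ be the first candidate closest to $X_{2}$, and define
\[
\bar{\theta}=E_{W}\hat{y},\qquad T=E_{W}\Vert X_{2}-\hat{y}\Vert ^{2}-k\hat{\sigma}^{2}(1+a^{-2}).
\]
Both are finite because $0$ is a candidate. Let $D$ have center $\bar{\theta}$ and squared radius $(\max (T,0)+L_{3}\nu \hat{\sigma}^{2})/(1-a)$. The construction is scale equivariant, so we may assume $\sigma =1$.

Put $Z_{i}=X_{i}-\theta $, and let $\zeta $ be the maximum of $|Z_{2}'(y-\theta )|/\Vert y-\theta \Vert $ over all candidates $y$, with $0/0=0$. Every candidate satisfies
\begin{equation}\label{select}
\left\vert \Vert X_{2}-y\Vert ^{2}-\Vert Z_{2}\Vert ^{2}-\Vert y-\theta \Vert ^{2}\right\vert \leq a\Vert y-\theta \Vert ^{2}+\zeta ^{2}/a.
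\end{equation}
Set $\Xi =|R^{2}-k\hat{\sigma}^{2}|+E_{W}\zeta ^{2}/a$. Since $E_{W}\Vert Z_{2}\Vert ^{2}=R^{2}+k\hat{\sigma}^{2}/a^{2}$, Jensen's inequality and (\ref{select}) give
\begin{equation}\label{sandwich}
(1-a)\Vert \bar{\theta}-\theta \Vert ^{2}-\Xi \leq T\leq (1+a)\min_{j}E_{W}\Vert y_{j}-\theta \Vert ^{2}+\Xi .
\end{equation}
Given $\hat{\sigma}$, the vector $Z_{1}$ is $N(0,s^{2}I_{k})$ with $s^{2}=1+a^{2}\hat{\sigma}^{2}$. Furthermore $Z_{2}=(1-\hat{\sigma}^{2})s^{-2}Z_{1}+Z_{3}$, where $Z_{3}$ is centered spherical normal with variance at most $1+\hat{\sigma}^{2}/a^{2}$ and is independent of $Z_{1}$, hence of the candidates. The usual bound for Gaussian maxima yields $E\zeta ^{2}\leq 4k/m+L\log k$. With (\ref{elem}) this gives $E\Xi \leq L\nu $. By Markov's inequality and (\ref{elem}), $P(\Xi >L_{3}\nu \hat{\sigma}^{2})\leq \alpha /2$ for large $L_{3}$. The coverage claim now follows from the first inequality in (\ref{sandwich}).

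If $1/2\leq \hat{\sigma}^{2}\leq 2$, there is a $j$, depending only on $\hat{\sigma}$, with $s\leq t_{j}\leq e^{a/k}s$. The $N(\theta ,s^{2}I_{k})$-density is at most $e^{a}$ times the $N(\theta ,t_{j}^{2}I_{k})$-density, and $t_{j}\geq 1$. Therefore
\[
E(\Vert y_{j}-\theta \Vert ^{2}\mid \hat{\sigma})\leq e^{a}t_{j}^{2}\,r(\theta /t_{j})\leq e^{3a}s^{2}\,\bar{r}(\theta ).
\]
Since $Es^{2}=1+a^{2}$, both remaining claims follow from (\ref{sandwich}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $A$ and $B$ from Lemma \ref{thin}, and $k_{0}$ from Proposition \ref{merge} with $\alpha '=\alpha /2$. Enlarge $k_{0}$ so that $F\geq 1/2$ for $k\wedge m\geq k_{0}$.

If $k\wedge m<k_{0}$, then $\nu \geq k/\sqrt{k_{0}}$. By (\ref{ES}), any dominating ball then satisfies (a) and (b) for large $L$. Proposition \ref{surplus} supplies one, since $\{0\}$ is $(1,0)$-thin.

Let $k\wedge m\geq k_{0}$. Take $D$ from Lemma \ref{honest}, and let $C$ be the ball of Proposition \ref{merge} with
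\[
\mathcal{E}=\{\delta (X)\leq BS,\ \rad(D)<S\}.
\]
Then $C$ is dominating. If $\bar{r}(\theta /\sigma )>k/(1+\varepsilon )$, the bound (\ref{mainbound}) follows from (\ref{ES}). Otherwise $\theta \in \sigma \sqrt{k}A$, and on $\Omega $ we have
\[
S^{2}\geq k\sigma ^{2}/4,\qquad \delta (X)\leq \sigma \sqrt{k}+R\leq 5S.
\]
Thus $\rad(C)\leq \rad(D)$ on $\Omega $. Chebyshev's inequality gives $P(\Omega ^{c})\leq L/(k\wedge m)$, and hence $E[S^{2}1_{\Omega ^{c}}]\leq L\sigma ^{2}\nu $ by the Cauchy--Schwarz inequality. This proves (a).

For (b), repeat the construction with the ball $D'\supseteq D$ that has center $\hat{\theta}$ and radius $\rad(D)+\Vert \hat{\theta}-\bar{\theta}\Vert $. By Lemma \ref{honest} and equivariance of $\hat{\theta}$,
\[
E[\rad(D')^{2}1_{\Omega }]\leq L\sigma ^{2}\{\bar{r}(\theta /\sigma )+\nu \},
\]
and the first bound follows as before. The second is trivial if $\bar{r}(\theta /\sigma )>k/(1+\varepsilon )$. Otherwise $C=D'$ on $\Omega \cap \{\rad(D')^{2}<k\sigma ^{2}/4\}$, and Markov's inequality completes the proof.
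\end{proof}

It follows that insisting on dominance costs at most a constant factor in comparison with the envelope of \emph{any} honest ball. The lower bound in the next result is of the type given by Li (1989) and Baraud (2004).

\begin{corollary}\label{opt}
Let $\alpha <1/2$, $k\geq 3$, and $m\geq 1$. Let $D$ be a confidence ball with coverage probability at least $1-\alpha $ at all $(\theta ,\sigma )$, and put
\[
\bar{r}_{D}(\eta )=\sup_{0\leq t\leq 1}E_{t\eta ,1}\rad(D)^{2}.
\]
Then $\bar{r}_{D}\geq \nu /L$, and there is a dominating ball $C$ with
\[
E_{\theta ,\sigma }\rad(C)^{2}\leq L\sigma ^{2}\,\bar{r}_{D}(\theta /\sigma )\qquad \text{for all }(\theta ,\sigma ).
\]
Here $L$ depends only on $\alpha $.
\end{corollary}

\begin{proof}
Let $0<a\leq 1/2$ and $u^{2}=a/\sqrt{k\wedge m}$, and draw $\theta $ from $N(0,u^{2}I_{k})$. Take $\sigma ^{2}=1$ if $k\leq m$ and $\sigma ^{2}=1-u^{2}$ otherwise. The resulting law of $(X,\hat{\sigma})$ has Kullback--Leibler divergence at most $(k\wedge m)u^{4}=a^{2}$ from $P_{0,1}$. By (\ref{elem}), under this law $D$ contains a point of squared norm at least $a^{2}\nu $ with probability at least $1-\alpha -\sqrt{ea}$. By Pinsker's inequality, under $P_{0,1}$ it contains both such a point and $0$ with probability at least $1-2\alpha -\sqrt{ea}-a$. Taking $a$ small proves the first claim.

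For the second, we build an estimator from $D$. Let $X\sim N(\eta ,I_{k})$. By randomization we can produce independent $Y_{0}\sim N(\eta ,2I_{k})$ and $Y_{i}\sim N(\eta ,4i^{2}I_{k})$, $1\leq i\leq k$, because the precisions add up to less than one. Evaluate $D$ at $Y_{i}/(2i)$ and an independently simulated $\hat{\sigma}$, and let $y_{i}$ be $2i$ times its center. The events $\Vert y_{i}-\eta \Vert ^{2}\leq 16i^{2}\bar{r}_{D}(\eta )$ are independent, and each has probability at least $1/4$. The smallest loss among $y_{1},\ldots ,y_{k},Y_{1}$ therefore has expectation at most
\[
\sum_{i\geq 1}16i^{2}(3/4)^{i-1}\bar{r}_{D}(\eta )+4k(3/4)^{k-1}.
\]
Select the one of these vectors that is closest to $Y_{0}$, and average it over the randomization. By the analogue of (\ref{select}) with $a=1/2$, the resulting estimator has $r\leq L(\bar{r}_{D}+\log k)$. The same bound holds for $\bar{r}$, since $\bar{r}_{D}$ is monotone along rays. Now apply Theorem \ref{main}(a) and the first claim.
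\end{proof}

\begin{remark}
(Relation to fixed dimension) The probability bound in Theorem \ref{main}(b) is never below $L/\sqrt{k\wedge m}$. For fixed $k$ it does not tend to zero with the sample size, in agreement with P\"otscher (2009). Note also that the ball may abandon $\hat{\theta}$ where $\hat{\theta}$ is inaccurate.
\end{remark}

\begin{remark}
The balls constructed above are nonrandomized. We have not optimized the constants, and we make no claim that the function $q$ can be computed efficiently.
\end{remark}

\subsection{Sets on which a uniform gain is possible}

Theorem \ref{main} is informative when $k$ and $m$ are large. For fixed $k$ and $m$ one can say exactly where a free improvement is available. Confidence sets of general shape are assumed to have a measurable graph.

\begin{theorem}\label{char}
Fix $k\geq 1$, $m\geq 1$, and $\alpha \in (0,1)$. For a star-shaped set $A\subseteq \mathbb{R}^{k}$ the following are equivalent.

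(i) $A$ is $(N,d)$-thin for some $N$ and some $d<k-2$.

(ii) There is a dominating ball $C$ with
\begin{equation}\label{unif}
\sup_{\theta /\sigma \in A}E_{\theta ,\sigma }\left[ \vol(C)/\vol(C^{0})\right] <1.
\end{equation}

(iii) There is a confidence set $C$ of any shape that has coverage probability at least $1-\alpha $ at all $(\theta ,\sigma )$, has $\vol(C)\leq \vol(C^{0})$ for every sample, and satisfies (\ref{unif}).
\end{theorem}

\begin{proof}
Assume (i) and take $C=C^{\ast }$. For $\theta \in \sigma A$ we have $q(X)\leq (\sigma +R)^{2}$. So $H$ is bounded below by a positive random variable whose law is free of the parameters, and (ii) follows. Clearly (ii) implies (iii).

Assume (iii) and fix $\sigma =1$. Constants may now depend on $k$, $m$, $\alpha $, and the supremum in (\ref{unif}). We first use the Bayesian method of Blyth (1951) and Joshi (1969). Let $\varphi (t)=(2\pi )^{-k/2}e^{-t^{2}/2}$, let $E_{S}$ denote integration over $S$ with $X=x$ held fixed, and put
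\[
V(x)=E_{S}[\varphi (S)(\vol(C^{0})-\vol(C))]\geq 0,\qquad b(x)=\max (1,\dist(x,A)).
\]
For $0\leq \beta \leq 1$, $\rho \geq 1$, and $x_{0}\in \mathbb{R}^{k}$ define
\[
f(x)=b(x)^{-\beta }e^{-\Vert x-x_{0}\Vert /\rho },\qquad \psi (x)=\beta /b(x)+1/\rho .
\]
With $R=\Vert x-\theta \Vert $, the quantity $\Lambda =|\log f(\theta )-\log f(x)|$ satisfies both $\Lambda \leq 2R$ and $\Lambda \leq \psi (x)R(1+R)$.

Integrating the coverage inequality against $f(\theta )d\theta $ and using the definition of $V$ gives
\[
\int Vf\leq E_{S}\iint (1_{C}(\theta )-1_{C^{0}}(\theta ))\{\varphi (R)f(\theta )-\varphi (S)f(x)\}\,d\theta \,dx.
\]
The integrand can be positive only if $\varphi (S)/\varphi (R)$ lies between $1$ and $f(\theta )/f(x)$. In that case it is at most $\varphi (R)f(x)\Lambda e^{\Lambda }$. Moreover $|S^{2}-R^{2}|\leq 2\Lambda $, whence $|S-R|\leq 2\psi (x)(1+R)$. Since $S$ has a bounded density, we obtain $\int Vf\leq L\int \psi ^{2}f$.

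Restricting $S$ to a large compact subinterval of $(0,\infty )$, we see from (\ref{unif}) that $E_{\theta ,1}V(X)\geq 1/L$ for all $\theta \in A$. Hence $\int V(x)e^{-3\Vert x-y\Vert }dx\geq 1/L$ whenever $b(y)=1$. Multiply by $f(y)$, use $f(y)\leq f(x)e^{2\Vert x-y\Vert }$, and integrate over $y$. This gives
\begin{equation}\label{hardy}
\int_{\{b=1\}}f\leq L\int Vf\leq L\int (\beta ^{2}b^{-2}+\rho ^{-2})f,
\end{equation}
with $L$ independent of $\beta $, $\rho $, and $x_{0}$.

For $\rho >0$ let
\[
J(\rho )=\sup_{x_{0}}\int_{\{b=1\}}e^{-\Vert x-x_{0}\Vert /\rho }dx\leq L\rho ^{k}.
\]
Take $\beta >0$ and $d=k-2-\beta /2$. For $\rho _{1}\geq 1$, the number $\Theta =\sup_{\rho \leq \rho _{1}}\rho ^{-d}J(\rho )$ is finite. Because $A$ is star-shaped, $\{b\leq u\}\subseteq u\{b=1\}$ for $u\geq 1$. Therefore, for $1\leq \rho \leq \rho _{1}$,
\[
\int b^{-2}f\leq (2+\beta )\int_{1}^{\infty }u^{k-3-\beta }J(\rho /u)\,du\leq 6\Theta \rho ^{d}/\beta .
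\]
Distinguishing the cases $b\leq \beta \rho $ and $b>\beta \rho $ shows that
\[
\rho ^{-2}b^{-\beta }\leq \beta ^{2}b^{-2-\beta }+2\rho ^{-2-\beta }.
\]
Thus (\ref{hardy}) yields $J(\rho )\leq L(\beta \Theta +1)\rho ^{d}$. This bound is trivial for $\rho \leq 1$, and so $\Theta \leq L(\beta \Theta +1)$. Choose $\beta \leq 1/(2L)$ and let $\rho _{1}\rightarrow \infty $ to get $J(\rho )\leq 2L\rho ^{d}$ for all $\rho $. Finally, a $1$-separated subset of $A$ has at most $LJ(\rho )$ points in a ball of radius $\rho \geq 1$, as is seen by integrating over disjoint balls of radius $1/2$ about these points. This proves (i); note that $d\geq 0$ because $A$ is nonempty.
\end{proof}

For a cone, condition (i) says that the Assouad dimension is less than $k-2$. The same threshold governs Hardy's inequality, and the last part of the proof is a self-improvement argument of the kind found in Koskela and Zhong (2003) and Lehrb\"ack (2017). For a finite family of linear submodels, the theorem says that all of them can be favored at no cost if and only if each imposes at least three restrictions. The case $A=\{0\}$ is the Stein effect with unknown variance.

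\begin{remark}
(The envelope is needed) Theorem \ref{main}(a) is false with $r$ in place of $\bar{r}$. Indeed, (\ref{hardy}) used only $\sigma =1$ and did not use star-shapedness. With $\beta =0$ it gives $J(\rho )\leq L\rho ^{k-2}$, which fails for a lattice $A$. Every dominating ball thus has $\rad(C)/S\rightarrow 1$ in probability along some sequence in $A$, so that $\sup_{\theta \in A}E_{\theta ,1}\rad(C)^{2}=kF$. Yet rounding $X$ to a sufficiently coarse lattice $A$ gives $r\leq 1$ on $A$.
\end{remark}

\section{An example: Confidence sets centered at thresholding estimators}

Let $t=\hat{\sigma}\sqrt{3\log k}$, and let $\hat{\theta}$ be any scale equivariant estimator such that
\[
|\hat{\theta}_{i}-X_{i}|\leq t\ \text{ always},\qquad \hat{\theta}_{i}=0\ \text{ if }|X_{i}|\leq t.
\]
This covers hard-thresholding, the example studied in P\"otscher (2009). In an orthogonal design it also covers the LASSO, the adaptive LASSO, and SCAD.

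\begin{proposition}
Let $k\rightarrow \infty $ and $\log k=o(m)$. There are dominating balls $C_{k}$ such that, for all large $k$ and all $(\theta ,\sigma )$,
\[
E_{\theta ,\sigma }\rad(C_{k})^{2}\leq L\left\{ \sum_{i=1}^{k}\min (\theta _{i}^{2},\sigma ^{2}\log k)+\sigma ^{2}\nu \right\} ,
\]
where $L$ depends only on $\alpha $. Suppose further that $s_{k}\log k=o(k)$. Then, uniformly over $\sigma $ and over all $\theta $ with at most $s_{k}$ nonzero coordinates, $\rad(C_{k})/S\rightarrow 0$ in probability and
\[
P_{\theta ,\sigma }\left( C_{k}\text{ is centered at }\hat{\theta},\text{ and }\hat{\theta}_{i}=0\text{ whenever }\theta _{i}=0\right) \rightarrow 1.
\]
\end{proposition}

\begin{proof}
Take $\sigma =1$ and put $Z_{i}=X_{i}-\theta _{i}$. If $|Z_{i}|>3t/4$, the squared error in coordinate $i$ is at most $6Z_{i}^{2}$. Otherwise it equals $\theta _{i}^{2}$ when $|\theta _{i}|\leq t/4$, and it is at most $(7t/4)^{2}$ when $|\theta _{i}|>t/4$. Since $E[Z_{i}^{2}1(|Z_{i}|>u)]\leq 2e^{-u^{2}/3}$, we get
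\[
E((\hat{\theta}_{i}-\theta _{i})^{2}\mid \hat{\sigma})\leq 49\min (\theta _{i}^{2},t^{2})+12e^{-3t^{2}/16}.
\]
For fixed $a>0$ we have
\[
Ee^{-at^{2}}=(1+6a\,m^{-1}\log k)^{-m/2}=k^{-3a+o(1)}.
\]
By concavity of the minimum, it follows for large $k$ that
\[
\bar{r}(\theta )\leq 49\sum_{i=1}^{k}\min (\theta _{i}^{2},3\log k)+\sqrt{k}.
\]
The probability that some zero coordinate has a nonzero estimate is at most $kEe^{-t^{2}/2}=k^{-1/2+o(1)}$. All claims now follow from Theorem \ref{main}(b), since $\nu =o(k)$ and $S^{2}/k\rightarrow 1$ in probability.
\end{proof}

For $m\geq k$ and $s$ nonzero coordinates, the expected squared radius is thus at most of order $\sigma ^{2}(s\log k+\sqrt{k})$, compared with $\sigma ^{2}k$ for the standard ball. If the parameter is not sparse at all, the ball is still smaller than the standard ball and still covers more often.

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
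\item Abeysekera, W. and Kabaila, P. (2017). Optimized recentered confidence spheres for the multivariate normal mean. \emph{Electron. J. Stat.} 11, 1798--1826.
\item Baraud, Y. (2004). Confidence balls in Gaussian regression. \emph{Ann. Statist.} 32, 528--551.
\item Beran, R. and D\"umbgen, L. (1998). Modulation of estimators and confidence sets. \emph{Ann. Statist.} 26, 1826--1856.
\item Blyth, C. R. (1951). On minimax statistical decision procedures and their admissibility. \emph{Ann. Math. Statist.} 22, 22--42.
\item Brown, L. D. (1966). On the admissibility of invariant estimators of one or more location parameters. \emph{Ann. Math. Statist.} 37, 1087--1136.
\item Cai, T. T. and Low, M. G. (2006). Adaptive confidence balls. \emph{Ann. Statist.} 34, 202--228.
\item Casella, G. and Hwang, J. T. (1983). Empirical Bayes confidence sets for the mean of a multivariate normal distribution. \emph{J. Amer. Statist. Assoc.} 78, 688--698.
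\item Casella, G. and Hwang, J. T. (2012). Shrinkage confidence procedures. \emph{Statist. Sci.} 27, 51--60.
\item George, E. I. (1986). Minimax multiple shrinkage estimation. \emph{Ann. Statist.} 14, 188--205.
\item Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51, 1261--1282.
\item Hwang, J. T. and Casella, G. (1982). Minimax confidence sets for the mean of a multivariate normal distribution. \emph{Ann. Statist.} 10, 868--881.
\item Joshi, V. M. (1967). Inadmissibility of the usual confidence sets for the mean of a multivariate normal population. \emph{Ann. Math. Statist.} 38, 1868--1875.
\item Joshi, V. M. (1969). Admissibility of the usual confidence sets for the mean of a univariate or bivariate normal population. \emph{Ann. Math. Statist.} 40, 1042--1067.
\item Koskela, P. and Zhong, X. (2003). Hardy's inequality and the boundary size. \emph{Proc. Amer. Math. Soc.} 131, 1151--1158.
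\item Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon.} American Mathematical Society.
\item Leeb, H. and Kabaila, P. (2017). Admissibility of the usual confidence set for the mean of a univariate or bivariate normal population: the unknown variance case. \emph{J. R. Stat. Soc. B} 79, 801--813.
\item Lehrb\"ack, J. (2017). Hardy inequalities and Assouad dimensions. \emph{J. Anal. Math.} 131, 367--398.
\item Li, K.-C. (1989). Honest confidence regions for nonparametric regression. \emph{Ann. Statist.} 17, 1001--1008.
\item Nickl, R. and van de Geer, S. (2013). Confidence sets in sparse regression. \emph{Ann. Statist.} 41, 2852--2876.
\item Oliveira, N. L., Lei, J. and Tibshirani, R. J. (2024). Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. \emph{Electron. J. Stat.} 18.
\item P\"otscher, B. M. (2009). Confidence sets based on sparse estimators are necessarily large. \emph{Sankhy\=a} 71-A, 1--18.
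\item Robins, J. and van der Vaart, A. (2006). Adaptive nonparametric confidence sets. \emph{Ann. Statist.} 34, 229--253.
\item Samworth, R. (2005). Small confidence sets for the mean of a spherically symmetric distribution. \emph{J. R. Stat. Soc. B} 67, 343--361.
\item Shinozaki, N. (1989). Improved confidence sets for the mean of a multivariate normal distribution. \emph{Ann. Inst. Statist. Math.} 41, 331--346.
\item Stein, C. (1962). Confidence sets for the mean of a multivariate normal distribution. \emph{J. R. Stat. Soc. B} 24, 265--296.
\item Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} 9, 1135--1151.
\item Tseng, Y.-L. and Brown, L. D. (1997). Good exact confidence sets for a multivariate normal mean. \emph{Ann. Statist.} 25, 2228--2258.
\item Wu, Y. and Verd\'u, S. (2011). MMSE dimension. \emph{IEEE Trans. Inform. Theory} 57, 4857--4879.
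\end{list}

\end{document}
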